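# Contiguity classes and likelihood ratios of spiked random matrix models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study likelihood ratio tests between two spiked rectangular matrix models, both of which may contain strong spikes. The priors are sub-Gaussian and may be dependent across spikes. A model of rank $\kappa$ has at most $\kappa$ critical signal strengths. Away from them we show that it is mutually contiguous with a model of possibly smaller rank, its *core*. Two models are contiguous if their cores agree up to a linear change of coordinates, and they are exponentially distinguishable otherwise. This gives the exact threshold for detecting each number of spikes. For all but countably many signal strengths we also find the limit of the likelihood ratio between a model and its core. It is an average of log-normal variables over the symmetry group of the core, and it need not be log-normal.

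*Keywords:* Contiguity; Gaussian mixtures; Number of factors; Signal detection; Spiked models.

## 1 Introduction

Many high-dimensional testing problems concern a data matrix
$$X=\sqrt{\lambda/p}\;\Theta U'+Z\in\mathbb R^{n\times p},\qquad p/n\to\gamma\in(0,\infty).\tag{1}$$
Here $Z$ has i.i.d. $N(0,1)$ entries, the rows of $\Theta$ and $U$ are i.i.d. copies of vectors $\theta,u\in\mathbb R^\kappa$, and the three matrices are independent. We call the pair of laws of $\theta$ and $u$ a *model*. We assume that $E e^{c|\theta|^2}+Ee^{c|u|^2}<\infty$ for some $c>0$. We also assume that $E\theta\theta'$ and $Euu'$ are invertible, which can be arranged by lowering $\kappa$. The vectors need not be centered or have independent coordinates. A discrete $\theta$ gives a Gaussian mixture, and a Gaussian $\theta$ gives a spiked Wishart matrix.

The likelihood theory of (1) has mostly been developed for the null hypothesis $X=Z$. Onatski, Moreira and Hallin [13] treated uniformly distributed spikes, and second moment bounds for other priors appear in [2, 15]. Banerjee and Ma [1] proved asymptotic normality of the log-likelihood ratio for multiple dependent sub-Gaussian spikes of small enough strength. They also decomposed its variance by bipartite signed cycles. El Alaoui and Jordan [8] treated one bounded spike and conjectured the maximal region of normality; see [7] for recent work. Against structureless nulls, the contiguity threshold is known for rank-one Wigner matrices [9] and for a class of sparse graph models [12].

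When one asks how many factors or clusters there are, the null hypothesis already contains strong spikes. Both hypotheses are then mixtures, and each is singular with respect to pure noise. For such questions there are minimax rates [5], spectral tests between weak spikes [10], and low-degree bounds in related models [17]. Formulas for the mutual information [6, 11, 16] determine each log-likelihood only to order $n$, whereas contiguity depends on their difference to order one. To our knowledge, neither the contiguity region nor the limiting likelihood ratio has been determined for general priors when the null contains strong spikes.

### 1.1 Main contributions

1. We decide, for any two models at noncritical signal strengths, whether they are contiguous or singular (Theorem 1).
2. We find the limiting likelihood ratio for weak spikes in the presence of strong ones, and hence the optimal power (Theorem 2). When there are no strong spikes, this extends the normal limit of [1] to the interior of the region conjectured in [8].
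3. For every $r$, we find the exact threshold for testing that the signal has rank at least $r$ (Theorem 3).

As in [8, 9], we differentiate a transform of the likelihood ratio and control overlaps by self-bounding equations. A structured null needs three further ingredients. First, we work under the geometric mean of the two data laws, where rare events of either model stay rare. Second, we deduce exponentially strong control of both posteriors from the limiting free energy alone. Third, we expand only in the unrecoverable part of the true signal. No convergence rate is then needed for the recoverable part, and it may have arbitrary symmetries.

### 1.2 Organization

Section 2 defines the core and states the theorems. Section 3 describes the joint behavior of posterior samples. Section 4 proves the theorems. The appendix treats the finite-dimensional variational problem.

## 2 Main results

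### 2.1 Preliminaries

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Frobenius inner product and norm, and $\preceq$ for the Loewner order.

**Contiguity.** Two sequences of laws are mutually contiguous if the same sequences of events have vanishing probability under both. By Le Cam's first lemma, this holds if the likelihood ratio converges in law under the null to a positive variable of mean one.

**Thresholds and the core.** For $S\succeq0$, consider the channel $S\theta+S^{1/2}\zeta$ with $\zeta$ standard normal. Let $\psi_\Theta(S)$ be the Kullback–Leibler divergence of its law from $N(0,S)$. Let $Q_\Theta(S)$ be the second moment matrix of the posterior mean of $\theta$. Put $\psi_\Theta^*(q)=\sup_{S\succeq0}\{\frac12\langle S,q\rangle-\psi_\Theta(S)\}$, and define $\psi_U,Q_U,\psi_U^*$ likewise. The replica symmetric functional is
$$J_\lambda(q_1,q_2)=\tfrac\lambda2\langle q_1,q_2\rangle-\psi^*_\Theta(q_1)-\gamma\psi^*_U(q_2),\qquad q_1,q_2\succeq0.\tag{2}$$

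**Proposition 1.**

(i) $J_\lambda$ has a greatest maximizer $(q_\Theta,q_U)$. It is nondecreasing in $\lambda$ and satisfies $q_\Theta=Q_\Theta(\lambda q_U)$ and $q_U=Q_U(\lambda q_\Theta/\gamma)$. It is the only maximizer for all but countably many $\lambda$.

(ii) The matrices $q_\Theta,q_U$ have a common rank $r=r(\lambda)$, which equals $\kappa$ for large $\lambda$.

(iii) After a change of coordinates $(\theta,u)\mapsto(T\theta,(T')^{-1}u)$, we have $\theta=(a,\xi)$ and $u=(b,\eta)$ with $a,b\in\mathbb R^r$, and
$$E[\xi\mid a]=0,\quad E[\eta\mid b]=0,\quad q_\Theta=\mathrm{diag}(q_a,0),\quad q_U=\mathrm{diag}(q_b,0),\quad q_a,q_b\succ0 .\tag{3}$$
The same $T$ works on any interval where $r(\lambda)$ is constant.

We call $\lambda$ *regular* if the maximizer is unique. The *critical* values are
$$\lambda_r=\inf\{\lambda>0:r(\lambda)\ge r\},\qquad 1\le r\le\kappa .$$

**Definition.** The *core* of a model at $\lambda$ is the pair of laws of $\sqrt\lambda\,a$ and $b$. It generates the data $\sqrt{\lambda/p}\,AB'+Z$, where $\Theta=(A,\Xi)$ and $U=(B,H)$. For $r=0$ this is pure noise. Two cores are *equivalent* if they have the same rank and one is the image of the other under $(a,b)\mapsto(ga,(g')^{-1}b)$ for an invertible $g$.

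Equivalent cores generate the same law of $X$. We call $(a,b)$ the visible part of the model and $(\xi,\eta)$ the hidden part.

**Cycle covariances.** Absorb $\sqrt\lambda$ into $\theta$, suppose that $\lambda=1$ is regular and noncritical, and choose coordinates with $Eaa'=I_r$. We then call the model *normalized*. The equivalences of its core with itself form a compact group $G\subset O(r)$. Define
$$h=q_ba+q_b^{1/2}\zeta,\qquad \bar h=\gamma^{-1}q_ab+(\gamma^{-1}q_a)^{1/2}\bar\zeta ,\tag{4}$$
and write $\hat f(h)=E[f(\theta)\mid h]$. Put
$$m(h)=E[a\mid h],\qquad\Sigma_a(h)=\mathrm{Cov}(a\mid h),\qquad\Sigma_\xi(h)=E[\xi\xi'\mid h],$$
and define $\bar m,\Sigma_b,\Sigma_\eta$ from $\bar h$ in the same way. For independent copies $h_l,\bar h_l$, form the ordered products
$$\Pi_k(g)=\prod_{l=1}^k\Sigma_\xi(gh_l)\Sigma_\eta(g\bar h_l),\qquad \Pi_k^{\rm vis}=\prod_{l=1}^k\Sigma_a(h_l)\Sigma_b(\bar h_l).$$

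**Proposition 2.** For a normalized model, $gq_ag'=q_a$ and $gq_bg'=q_b$ for all $g\in G$. Moreover,
$$\limsup_k\big(E\|\Pi_k(I)\|^2\big)^{1/k}<\gamma,\qquad \limsup_k\big(E\|\Pi^{\rm vis}_k\|^2\big)^{1/k}\le\gamma .$$

In particular, the laws of $h,\bar h$ are $G$-invariant, and the posterior of $a$ at $gh$ is the image under $g$ of the posterior at $h$. Set
$$T_\xi(g_1,g_2)=E[\Sigma_\xi(g_1h)\otimes\Sigma_\xi(g_2h)],$$
and define $T_\eta$ likewise. Then $(T_\xi T_\eta)^k=E[\Pi_k(g_1)\otimes\Pi_k(g_2)]$. By Proposition 2, the series
$$K=\sum_{k\ge1}K_k=-\frac12\log\det\Big(I-\frac{T_\xi T_\eta}\gamma\Big),\qquad K_k=\frac{\mathrm{Tr}\,(T_\xi T_\eta)^k}{2k\gamma^k},\tag{5}$$
converges geometrically and uniformly. Each $K_k$ is a continuous covariance kernel on $G$, and $\sigma^2=K(g,g)$ does not depend on $g$.

### 2.2 Statement of theorems

**Theorem 1.**

1. At every noncritical $\lambda$, the law of $X$ in (1) is mutually contiguous with the law generated by its core.
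2. Consider two models, of any ranks, each at a noncritical signal strength. If their cores are equivalent, their laws are mutually contiguous. Otherwise their total variation distance is at least $1-e^{-cn}$ for some $c>0$ and all large $n$.

**Theorem 2.** For a normalized model, let $L_n$ be the likelihood ratio for
$$H_0:X=AB'/\sqrt p+Z\qquad\text{vs.}\qquad H_1:X=(AB'+\Xi H')/\sqrt p+Z .$$
Let $\mathcal G$ be a centered Gaussian process on $G$ with covariance $K$, and let $dg$ be the Haar probability measure. Under $H_0$,
$$L_n\xrightarrow{d}L_\infty=\int_G\exp\{\mathcal G(g)-\sigma^2/2\}\,dg.\tag{6}$$

The smallest sum of the two error probabilities therefore converges to $E\min(1,L_\infty)$. If $E[\xi\xi'\mid a]$ and $E[\eta\eta'\mid b]$ are $G$-invariant, then $\mathcal G$ is constant in $g$. In that case $\log L_n$ converges to $N(-\sigma^2/2,\sigma^2)$ under $H_0$ and, by Le Cam's third lemma, to $N(\sigma^2/2,\sigma^2)$ under $H_1$.

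**Theorem 3.** Fix $1\le r\le\kappa$. Test (1) against the composite null $X=M+Z$, where $M$ is any matrix of rank less than $r$. If $\lambda>\lambda_r$, there is a test whose two error probabilities tend to zero, uniformly in $M$. If $\lambda<\lambda_r$, there is none.

For $r=0$, (5) is the signed cycle decomposition of the variance in [1]. Theorem 2 gives it throughout $\lambda<\lambda_1$, the interior of the region where $\max J_\lambda=0$. For $r\ge1$, the cycles are weighted by what the strong spikes reveal about each row and column.

We make no claim about contiguity at the critical values, or about the limit law at irregular ones. The tests above need not be computationally efficient.

**Splitting one of two clusters.** Let $a=\pm\alpha$ with equal probabilities. Let $\xi=0$ if $a<0$, and $\xi=\pm\beta$ with equal probabilities if $a>0$. Take $(b,\eta)\sim N(0,I_2)$. This is a test of two Gaussian clusters against three.

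By sign symmetry, $q_\Theta$ and $q_U$ are diagonal. Revealing $a$ in the fixed point equations gives $q_\Theta(2,2)\le\frac12\lambda\beta^4q_U(2,2)$ and $q_U(2,2)\le\lambda q_\Theta(2,2)/\gamma$. The stability bound in the appendix excludes $r=0$ when $\lambda^2\alpha^4>\gamma$. Hence $r(\lambda)=1$ near $\lambda=1$ if $\beta^4<2\gamma<2\alpha^4$.

Here $G=\{\pm1\}$. At regular points, with $\pi=P(a>0\mid h)$,
$$K(1,1)=-\tfrac12\log\big(1-\beta^4E\pi^2/\gamma\big),\qquad K(1,-1)=-\tfrac12\log\big(1-\beta^4E[\pi(1-\pi)]/\gamma\big).$$
Thus $L_\infty$ is an average of two log-normal variables, one for each cluster that might have split. It is not log-normal, because $EL_\infty^j\sim2^{1-j}e^{j(j-1)\sigma^2/2}$ as $j\to\infty$.

**Remark.** Suppose $\lambda_{\kappa-1}<\lambda_\kappa$. Between these values, Proposition 2 gives $\lambda^2E\Sigma_\xi^2\,E\Sigma_\eta^2\le\gamma$. The hidden spike creates an outlying singular value only when $\lambda^2(E\xi^2E\eta^2)^2>\gamma$ [4]. So counting outliers is strictly suboptimal whenever $E[\xi^2\mid a]$ or $E[\eta^2\mid b]$ is nonconstant.

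## 3 Alignment of posterior samples

Let $D_t=\mathrm{diag}(I_r,tI_{\kappa-r})$. An *admissible experiment* consists of a normalized model, a convergent sequence $t=t_n\in[0,1]$, and the observations
$$X=M+Z,\quad M=\Theta D_tU'/\sqrt p,\qquad Y=\phi_n(\Theta,U)+Z_Y .$$
Here $Z_Y$ is an independent standard normal vector, and $|\phi_n|$ is bounded uniformly in $n$. We allow the priors to be conditioned on $|\theta|,|u|\le\log n$.

Take two admissible experiments on the same sample space, called types $0$ and $1$, with densities $p_0,p_1$. Let $\nu$ be the measure under which the data have density $\sqrt{p_0p_1}$. Given the data, draw finitely many independent *replicas* $(\Theta^\alpha,U^\alpha)$, $\alpha=0,1,\dots$, each from the posterior of a specified type. Let $P_j$ be the corresponding law when the data have density $p_j$. By the Cauchy–Schwarz inequality,
$$\nu(|f|)\le(E_{P_j}f^2)^{1/2},\qquad j=0,1.\tag{7}$$
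Under $P_j$, a replica of type $j$ has the same joint law with the data as the true signal. We say that an event holds *w.e.p.* if its complement has measure at most $e^{-cn}$ for some $c>0$ and all large $n$.

**Proposition 3.**

(i) If the two cores are inequivalent, the total mass of $\nu$ is exponentially small.

(ii) Suppose both experiments come from the same model, and let $\varepsilon>0$. For $\alpha\neq0$, w.e.p. under $\nu$,
$$\|(\Xi^0)'\Theta^\alpha\|+\|(H^0)'U^\alpha\|\le\varepsilon n .$$

(iii) In the setting of (ii), let $g_0=I$, and for $\alpha\ne0$ let $g_\alpha$ be a point of $G$ nearest to $n^{-1}(A^\alpha)'A^0q_a^{-1}$. If every $f_\alpha(\theta)$ has all moments finite, then
$$\Big|\frac1n\sum_i\prod_\alpha f_\alpha(\theta_i^\alpha)-E_h\prod_\alpha\hat f_\alpha(g_\alpha h)\Big|\le\varepsilon\tag{8}$$
outside a set whose $\nu$-measure is smaller than every power of $1/n$. The same holds for the rows of $U$, with the same $g_\alpha$.

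### 3.1 Preliminaries

We use one substantial published result. For sub-Gaussian $\theta,u$, possibly of different dimensions, observe
$$\Theta DU'/\sqrt p+Z,\qquad\Theta S_1^{1/2}+Z_1,\qquad US_2^{1/2}+Z_2 .$$
Let $\mathcal L$ be the likelihood ratio of these observations against pure noise. Then $n^{-1}E\log\mathcal L$ converges to
$$F(D,S_1,S_2)=\max_{q_1,q_2\succeq0}\Big\{\tfrac12\langle q_1,Dq_2D'\rangle+\tfrac12\langle S_1,q_1\rangle+\tfrac\gamma2\langle S_2,q_2\rangle-\psi_\Theta^*(q_1)-\gamma\psi_U^*(q_2)\Big\}.\tag{9}$$

For bounded priors, this is [6, Theorem 1.1] applied to the signal $\mathrm{diag}(\Theta,U)$; see also [16]. It extends by truncation, since both sides are continuous in the priors for the quadratic Wasserstein distance. For the left side, see the proof of [16, Corollary 1]. For the right side, use (16) below, which also shows that $F$ is continuous in $(D,S_1,S_2,\gamma)$. Gaussian integration by parts shows that $n^{-1}E\log\mathcal L$ is locally Lipschitz in $D$, uniformly in $n$. We may therefore let $D=D_n$ converge.

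The following lemma is proved in the appendix.

**Lemma 1.** Consider a normalized model with $D=D_t$, $t\in[0,1]$, and $S_1=S_2=0$. Put $\mathsf Q=\langle q_a,q_b\rangle$. Up to $o(\tau)$ as $\tau\downarrow0$:

- Replacing $D_t$ by $\sqrt{1-\tau}\,D_t$ decreases $F$ by $\tau\mathsf Q/2$.
- Taking $S_2=\tau I$ increases $F$ by $\tau\gamma\,\mathrm{Tr}(q_b)/2$.
- For bounded or linear $f$, also observing each $\sqrt\tau f(\theta_i)$ in standard normal noise increases $F$ by $\tau E\hat f(h)^2/2$. The same holds for $u$, with a factor $\gamma$.

**Lemma 2.** For every $\varepsilon>0$, w.e.p. $|n^{-1}\log\mathcal L-F|\le\varepsilon$.

*Proof.* Restrict the integral defining $\mathcal L$ to $\|\Theta\|^2+\|U\|^2\le Cn$. For large $C$, this set has posterior probability at least $1/2$ w.e.p., by Markov's inequality. The logarithm of the restricted integral is $O(\sqrt n)$-Lipschitz in the observations.

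Set to zero all true rows of norm above a large constant. W.e.p. this moves the observations by at most $\varepsilon\sqrt n$. Gaussian concentration then lets us average over the noise. The average is a function of independent bounded rows, and it changes by $O(\sqrt\delta\,n)$ when $\delta n$ rows are changed. Concentration of product measures in Hamming distance shows that $\log\mathcal L$ is w.e.p. within $O(\varepsilon n)$ of a constant.

Finally, $n^{-1}\log\mathcal L$ is uniformly integrable. Indeed, $E\mathcal L^{-1}=E[\mathcal L/\mathcal L_{\rm true}]=1$, where $\mathcal L_{\rm true}$ is the likelihood ratio given the true signal. The constant is therefore $nF+O(\varepsilon n)$. ∎

The next lemma turns an increment of the free energy into bounds on estimation. Part (i) is an instance of Barron's no-hypercompression inequality [3]. Part (ii) uses the pointwise information–estimation identity [18], which Reeves [16] applied to overlap concentration.

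**Lemma 3.** Let $\mu$ be a random vector with $E(|\mu|^2-Cn)_+\le e^{-cn}$, and let $O$ be an observation. Let $V_s=s\mu+W_s$ for $s\le\tau$, with $W$ an independent Brownian motion. Let $e^\Lambda$ be the conditional density of $V_\tau$ given $O$, relative to $N(0,\tau I)$. Suppose that $|2\Lambda/(\tau n)-Q|\le\varepsilon$ w.e.p.

(i) If $v$ is $O$-measurable and $|v|^2\le C_1n$, then $2\mu\cdot v-|v|^2\le n(Q+2\varepsilon)$ w.e.p., uniformly in $v$.

(ii) Let $\mu_s=E[\mu\mid O,V_{\le s}]$ and $\hat\mu=\tau^{-1}\int_0^\tau\mu_s\,ds$. Then w.e.p. $|\mu\cdot\hat\mu-nQ|\le2\varepsilon n$ and $|\hat\mu|^2\le n(Q+2\varepsilon)$.

*Proof.* (i) The variable $\exp(V_\tau\cdot v-\tau|v|^2/2-\Lambda)$ has mean one. Apply Markov's inequality to it, and the Gaussian tail bound to $W_\tau\cdot v$.

(ii) Let $\overline W$ be the innovation Brownian motion. Itô's formula gives
$$\Lambda=\int_0^\tau\big(\mu\cdot\mu_s-\tfrac12|\mu_s|^2\big)ds+\int_0^\tau\mu_s\cdot dW_s=\frac12\int_0^\tau|\mu_s|^2ds+\int_0^\tau\mu_s\cdot d\overline W_s .$$
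By the inequalities of Jensen and Markov, $\tau^{-1}\int|\mu_s|^2ds\le(C+1)n$ w.e.p. The exponential martingale inequality then bounds both stochastic integrals by $\varepsilon\tau n/4$ w.e.p. Both claims follow. ∎

**Lemma 4.** Fix an admissible experiment and $\varepsilon>0$. Fix finitely many bounded or linear functions $f$, and finitely many measurable functions $\Psi$ of at most quadratic growth. There exist $\delta>0$ and randomized statistics $h_1,\dots,h_n$ of $X$ and the side information $(\sqrt\delta\,\Theta+Z_1,\sqrt\delta\,U+Z_2)$ such that w.e.p.
$$\Big|\frac1n\sum_i\Psi(\theta_i,h_i)-E\Psi(\theta,h)\Big|\le\varepsilon .\tag{10}$$
Let $v$ be any randomized statistic of $(X,Y)$ and the side information, with $|v|^2\le n$. Then w.e.p., uniformly in $v$,
$$\Big|\frac1n\sum_i\big(f(\theta_i)-\hat f(h_i)\big)v_i\Big|\le\varepsilon .\tag{11}$$
There are also statistics $\bar h_j$ with the same properties for $U$.

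*Proof.* Conditioning the priors multiplies probabilities by at most $2$. The joint law has an $L^2$-bounded density with respect to the law in which $\phi_n=0$. We may thus assume unconditioned priors and $\phi_n=0$. It suffices to obtain errors $o_\varepsilon(1)$, meaning errors that vanish as $\varepsilon\to0$.

*Step 1: a converse bound.* Let $O$ consist of $X$, the side information and all auxiliary randomness. Take $\mu=(f(\theta_i))_i$. Choose $\tau$ small using Lemma 1, and then $\delta$ small using the continuity of $F$. The variable $\Lambda$ is a difference of two log-likelihood ratios covered by Lemma 2. Lemma 3(i) gives, w.e.p.,
$$2\sum_if(\theta_i)v_i-|v|^2\le n\big(E\hat f(h)^2+o_\varepsilon(1)\big)\tag{12}$$
for every $O$-measurable $v$ with $|v|^2\le Cn$. We arrange the same bound for all linear functions of $\theta$ or of $u$ whose coefficients lie in a fixed $\varepsilon$-net of the unit ball.

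*Step 2: construction of $h_i$.* Split the rows into $N$ blocks of nearly equal size. For a block $\mathcal I$, apply Lemma 3(ii) with $\mu=U$, $\tau=\delta$, and $O$ the rows of $X$ outside $\mathcal I$. The path $V$ is built from the side information on $U$ and an independent Brownian bridge. If $N$ is large given $\delta$, Lemma 1 and the continuity of $F$ in $\gamma$ verify the hypothesis.

We obtain an estimator $\hat U$. With $R=U'\hat U/p$ and $\hat q=\hat U'\hat U/p$, it satisfies w.e.p.
$$\mathrm{Tr}(q_U-2R+\hat q)\le o_\varepsilon(1).$$
Apply the version of (12) for $U$ to $f(u)=e_1\cdot u$ and $v=\hat Ue_2$, with $e_1,e_2$ in the net. This gives
$$\begin{pmatrix}q_U&-R\\-R'&\hat q\end{pmatrix}\succeq-o_\varepsilon(1)I .$$
By the trace bound, this matrix nearly annihilates every unit vector of the form $(e,e)$. Hence $R$ and $\hat q$ are both within $o_\varepsilon(1)$ of $q_U$.

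For $i\in\mathcal I$, let $h_i$ consist of the first $r$ coordinates of $\hat U'X_{i*}'/\sqrt p$. Given $(U,\hat U)$, the pairs $(\theta_i,h_i)$, $i\in\mathcal I$, are i.i.d. and uniformly sub-Gaussian. Since $q_b\succ0$, their law is within $o_\varepsilon(1)$ of that of $(\theta,h)$ in total variation. Bernstein's inequality gives (10).

*Step 3: orthogonality.* We have $m=\nabla\varphi$, where
$$\varphi(h)=\log E_a\exp(h\cdot a-a'q_ba/2).$$
This function is convex and has at most quadratic growth, so $|m(h)|\le C(1+|h|)$. Thus (10) applies to $f\hat f$ and $\hat f^2$. It shows that $\hat v=(\hat f(h_i))_i$ attains the bound (12) up to $\varepsilon_1n$, with $\varepsilon_1=o_\varepsilon(1)$. Applying (12) to $\hat v\pm\sqrt{\varepsilon_1}\,v$ and expanding gives (11) with error $O(\sqrt{\varepsilon_1})$. The argument for $U$ is symmetric. ∎

**Lemma 5.** Consider two normalized models, the second marked by $\circ$. Let $\hat A,\hat B,\hat A^\circ,\hat B^\circ$ be sequences of matrices whose empirical row laws converge, with second moments, to the laws of $m(h),\bar m(\bar h),m^\circ(h^\circ),\bar m^\circ(\bar h^\circ)$. Suppose
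$$\|\hat A\hat B'-\hat A^\circ(\hat B^\circ)'\|^2=o(np).$$
Then the cores are equivalent. Along a subsequence there is an equivalence $g$ with $\|\hat A^\circ-\hat Ag'\|^2+\|\hat B^\circ-\hat Bg^{-1}\|^2=o(n)$.

*Proof.* All four limiting Gram matrices are positive definite. Multiply the difference on the right by $\hat B^\circ/p$ and pass to a subsequence. This gives $\|\hat A^\circ-\hat Ag'\|^2=o(n)$ for some $g$. By symmetry, the ranks agree and $g$ is invertible. The same argument applies to $\hat B^\circ$, and substitution identifies its matrix as $g^{-1}$.

Transform the first core by $g$. The laws of the posterior means now agree, so $q_a=q_a^\circ$ and $q_b=q_b^\circ$. The variables $h,h^\circ$ have densities $e^\varphi,e^{\varphi^\circ}$ relative to $N(0,q_b)$. Couple them so that $\nabla\varphi(h)=\nabla\varphi^\circ(h^\circ)$. Adding the two tangent-plane inequalities gives
$$[\varphi(h)-\varphi^\circ(h)]+[\varphi^\circ(h^\circ)-\varphi(h^\circ)]\le0 .$$
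The expectation of the left side is the symmetrized Kullback–Leibler divergence between the laws of $h$ and $h^\circ$. These laws are therefore equal. By deconvolution, $a$ and $a^\circ$ have the same law. The same argument applies to $b$ and $b^\circ$. ∎

### 3.2 Proof of Proposition 3

**Step 1: all replicas have the same estimate.** Give each replica its own side information, generated from that replica, and its own statistics $h_i^\alpha,\bar h_j^\alpha$ from Lemma 4. By (7), the conclusions of that lemma hold under $\nu$ for all replicas simultaneously. When (11) is applied to one replica, $v$ may depend on the other replicas and their statistics, since these are generated from the data. Taking $f$ to be a coordinate of $\xi$ or $\eta$, so that $\hat f=0$, proves (ii).

Let $\hat A^\alpha,\hat B^\alpha$ have rows $m(h_i^\alpha),\bar m(\bar h_j^\alpha)$, and put $\hat M^\alpha=\hat A^\alpha(\hat B^\alpha)'/\sqrt p$. Label the types so that type 1 has the larger value of $\mathsf Q$, and include a replica of that type. By (10), $\|\hat M^\alpha\|^2\le n(\mathsf Q+o_\varepsilon(1))$ for every $\alpha$.

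Using an independent Brownian bridge, extend $X$ to a path $(X_s)_{s\le1}$ with $X_1=X$. Under $P_j$, the process $X_s-sM^\alpha$ is a Brownian motion for each replica of type $j$. Apply Lemma 3(ii) in the unconditioned model of type 1, with $\mu=M$, $O=(X_s)_{s\le1-\tau}$ and $V_s=X_{1-\tau+s}-X_{1-\tau}$. Lemmas 1 and 2 verify its hypothesis for small $\tau$. We obtain a statistic $\tilde M$ such that w.e.p.
$$\|\tilde M\|^2\le n(\mathsf Q+o_\varepsilon(1)),\qquad\langle\tilde M,M^\alpha\rangle=n(\mathsf Q+o_\varepsilon(1))$$
for replicas of type 1.

The second relation also holds under $\nu$ for replicas of type 0. Indeed, for either type, $\langle\tilde M,M^\alpha\rangle$ differs from the single statistic $\tau^{-1}\int\langle\mu_s,dV_s\rangle$ by a Brownian integral. On the event $\int\|\mu_s\|^2ds\le Cn$, that integral exceeds $\varepsilon n$ with exponentially small probability under the replica's own model. Now use (7).

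The nuclear norm of $M$ is at most $\|\Theta\|\|U\|/\sqrt p$. By the inequalities of Jensen and Markov, the nuclear norm of $\tilde M$ is $O(\sqrt n)$ w.e.p. Apply (11), with linear $f$, to the rescaled singular vectors of $\tilde M$, and take a union bound. For every pair $e,\bar e$ of unit singular vectors we get
$$|e'(M^\alpha-\hat M^\alpha)\bar e|\le o_\varepsilon(1)\sqrt n .$$
Hence $\langle\tilde M,\hat M^\alpha\rangle=n(\mathsf Q+o_\varepsilon(1))$. Expanding the square gives
$$\|\hat M^\alpha-\tilde M\|^2\le o_\varepsilon(1)\,n\qquad\text{for all }\alpha,\text{ w.e.p. under }\nu.$$

Finitely many test functions in (10) control the empirical row laws and their second moments to any given accuracy. If the cores are inequivalent, Lemma 5 shows that these events have empty intersection for small $\varepsilon$. This proves (i).

**Step 2: proof of (iii).** Lemma 5 and compactness give random elements $\tilde g_\alpha\in G$, with $\tilde g_0=I$, such that
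$$\frac1n\sum_i|m(h_i^\alpha)-m(\tilde g_\alpha h_i^0)|^2=o_\varepsilon(1),$$
and similarly for $U$. The posteriors of $\theta$ at two points $h_1,h_2$ have symmetrized divergence $(h_1-h_2)\cdot(m(h_1)-m(h_2))$. For bounded $f$, the inequalities of Pinsker and Cauchy–Schwarz therefore give
$$\frac1n\sum_i|\hat f(h_i^\alpha)-\hat f(\tilde g_\alpha h_i^0)|=o_\varepsilon(1).$$

Suppose first that the $f_\alpha$ are bounded. Use (11) once for each replica to replace $f_\alpha(\theta_i^\alpha)$ by $\hat f_\alpha(h_i^\alpha)$, and then replace this by $\hat f_\alpha(\tilde g_\alpha h_i^0)$. The functions $h\mapsto\prod_\alpha\hat f_\alpha(\tilde g_\alpha h)$ form a bounded equicontinuous family. So (10) gives (8) with $\tilde g_\alpha$ in place of $g_\alpha$.

For unbounded $f_\alpha$, truncate and use Hölder's inequality. The error is controlled by empirical moments of single replicas. By (7), these exceed their means by $\varepsilon$ only on a set of measure smaller than every power of $1/n$.

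In particular, $n^{-1}(A^\alpha)'A^0$ is close to $E[m(\tilde g_\alpha h)m(h)']=\tilde g_\alpha q_a$. Hence $g_\alpha$ is close to $\tilde g_\alpha$, and continuity gives (8). ∎

## 4 Proof of main results

### 4.1 Proof of Theorem 2

Fix $z\in\mathbb C$ with $\mathrm{Re}\,z=1/2$. We show that $E_{H_0}L_n^{1-z}\to EL_\infty^{1-z}$. The proof trades the hidden spikes for a Gaussian observation of the conditional means of signed cycles.

**Step 1: interpolation.** Let $\Gamma_\xi(a)$ equal $E[\xi\xi'\mid a]$ when this matrix has norm at most $N$, and zero otherwise. Define $\Gamma_\eta(b)$ likewise. For $k\le k_0$, let $\phi_k(A,B)$ be the vector indexed by $[n]^k\times[p]^k$ with entries
$$\big(2k(\gamma np)^k\big)^{-1/2}\,\mathrm{Tr}\big[\Gamma_\xi(a_{i_1})\Gamma_\eta(b_{j_1})\cdots\Gamma_\xi(a_{i_k})\Gamma_\eta(b_{j_k})\big].$$
Its norm is bounded uniformly in $n$.

For $k\le k_0$, define $K_k^*$ as in (5), with $\Sigma_\xi,\Sigma_\eta$ replaced by $E[\Gamma_\xi(a)\mid h]$ and $E[\Gamma_\eta(b)\mid\bar h]$. Set $K_k^*=0$ for $k>k_0$. Given $\varepsilon_0>0$, choose $k_0$ and then $N$ so that
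$$\sum_k2k\sup_{G\times G}|K_k-K_k^*|\le\varepsilon_0 .$$
By (8), $\phi_k^\alpha\cdot\phi_k^\beta$ is asymptotically $K_k^*(g_\alpha,g_\beta)$ for distinct replicas $\alpha,\beta$.

Condition the priors on $|\theta|,|u|\le\log n$, and consider two experiments:

- Type 1 has matrix $D_t$, and $Y$ has mean $(\sqrt{1-t^{4k}}\,\phi_k)_{k\le k_0}$.
- Type 0 has matrix $D_0$, and $Y$ is pure noise.

Put $\ell=\log(p_1/p_0)$ and $\mathcal H(t)=\int p_1^{1-z}p_0^z$. The integrand is continuous and homogeneous of degree one in $(p_1,p_0)$, so $\mathcal H$ is uniformly continuous in total variation. The conditioning therefore changes it by $o(1)$. In particular, $\mathcal H(1)=E_{H_0}L_n^{1-z}+o(1)$.

Let replica $0$ be the true signal of type 1. Write $\langle\cdot\rangle$ for the average over the other replicas, and $\langle\cdot\rangle_j$ for the average over one replica of type $j$. Put
$$\mathbb E f=E_{P_1}[e^{-z\ell}\langle f\rangle].$$
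Then $|\mathbb Ef|\le\nu(|f|)$, and $\mathbb E=\nu$ when $z=1/2$.

Rotate each replica by setting $\tilde\theta_i^\alpha=(g_\alpha'a_i^\alpha,\xi_i^\alpha)$ and $\tilde u_j^\alpha=(g_\alpha'b_j^\alpha,\eta_j^\alpha)$. This does not change $M^\alpha$. Define the overlaps
$$x^\alpha=\frac1{\sqrt n}\sum_i\xi_i^0\otimes\tilde\theta_i^\alpha,\qquad y^\alpha=\frac1{\sqrt p}\sum_j\eta_j^0\otimes\tilde u_j^\alpha .$$
Split them according to the visible and hidden coordinates of the second factor, and stack the parts as $v=(x_{\rm vis},y_{\rm vis})$ and $w=(x_{\rm hid},y_{\rm hid})$.

We have $\dot{\mathcal H}=(1-z)\int e^{-z\ell}\partial_tp_1$ and $\nabla_X\ell=\langle M\rangle_1-\langle M\rangle_0$. Integration by parts in $(X,Y)$ gives, for $t<1$,
$$\dot{\mathcal H}(t)=-z(1-z)\,\mathbb E\Big[\sqrt{\tfrac np}\Big(\langle x_{\rm vis}\!\cdot y_{\rm vis}\rangle_1-\langle x_{\rm vis}\!\cdot y_{\rm vis}\rangle_0+t\langle x_{\rm hid}\!\cdot y_{\rm hid}\rangle_1\Big)-\sum_{k\le k_0}2kt^{4k-1}\phi_k^0\cdot\langle\phi_k\rangle_1\Big].\tag{13}$$
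The estimates below hold along every convergent sequence $t_n$, and hence uniformly in $t$.

**Step 2: expansion in one hidden row.** Let $j(\alpha)$ be the type of replica $\alpha$, and let $D^\alpha$ be its matrix, $D_t$ or $D_0$. Put
$$\mathcal M=1+\nu\big(\langle|v|^2\rangle_0+\langle|v|^2+|w|^2\rangle_1\big)<\infty .$$
Fix $\beta\in\{1,2\}$. Let $f$ be a coordinate of $v^\beta$, or of $w^\beta$ if $j(\beta)=1$, multiplied by a bounded function of $g_1$.

Let $\Phi_i(s)$ be the value of $e^{-z\ell}\langle\tilde\theta_i^1f\rangle$ when $\xi_i^0$ is replaced by $s\xi_i^0$, both in $X$ and in $f$. Neither $Y$ nor any $g_\alpha$ depends on $\xi_i^0$. The posterior weight of replica $\alpha$ is multiplied by $e^{(s-1)\Delta_i^\alpha}$, where
$$\Delta_i^\alpha=tp^{-1/2}(\xi_i^0\otimes D^\alpha\tilde\theta_i^\alpha)\cdot y^\alpha .$$
Thus $\mathbb E[x^1f]=n^{-1/2}\sum_iE[\xi_i^0\otimes\Phi_i(1)]$, and
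$$\dot\Phi_i(1)=e^{-z\ell}\Big\langle\tilde\theta_i^1\Big(\dot f+f\Big[\sum_{\alpha\in\{1,\beta\}}\big(\Delta_i^\alpha-\langle\Delta_i\rangle_{j(\alpha)}\big)-z\big(\langle\Delta_i\rangle_1-\langle\Delta_i\rangle_0\big)\Big]\Big)\Big\rangle .$$
We claim that replacing each $\Phi_i(1)$ by $\dot\Phi_i(1)$ changes $\mathbb E[x^1f]$ by $o(\mathcal M)$.

For $s\in[0,1]$, the posterior at $s$ has density at most $e^{|\Delta_i|}\langle e^{|\Delta_i|}\rangle$ relative to the posterior at $1$. Also, $|e^{-z\ell}|$ grows by at most the factor $\langle e^{|\Delta_i|}\rangle_0\langle e^{|\Delta_i|}\rangle_1$. So $\ddot\Phi_i(s)$ is bounded by an average, taken at $s=1$, over a fixed number of replicas. For these replicas put
$$\omega_i=1+\sum_{\alpha\ge0}|\theta_i^\alpha|^2,\qquad\varrho=1+\sum_{\alpha\ge1}\big(|v^\alpha|+j(\alpha)|w^\alpha|\big).$$
Then $|\Delta_i^\alpha|\le C\omega_i\varrho/\sqrt n$, $|\dot f|\le C\omega_i/\sqrt n$ and $|f|\le C\omega_i\varrho$. The Taylor remainders $\Phi_i(1)-\Phi_i(0)-\dot\Phi_i(1)$ therefore contribute at most
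$$C\,\nu\Big(\frac{\varrho^3}{\sqrt n}\cdot\frac1n\sum_i\omega_i^4e^{C\omega_i\varrho/\sqrt n}\Big).$$

The integrand is at most $e^{C\log^4n}$. By Proposition 3(ii), the event $\varrho>\varepsilon\sqrt n$ contributes $o(1)$. On its complement, for small $\varepsilon$, the average over $i$ is at most $C\sum_\alpha\Omega_\alpha$, where
$$\Omega_\alpha=\frac1n\sum_ie^{c_0|\theta_i^\alpha|^2}.$$
Here $c_0$ is fixed so small that the summands have eight moments. By (7), $\nu((\Omega_\alpha-C)_+)=O(n^{-2})$ for a large constant $C$. The total remainder is thus at most $C\varepsilon\mathcal M+o(1)$, for every small $\varepsilon$.

Finally, $\Phi_i(0)$ does not involve $\xi_i^0$. In $E[\xi_i^0\otimes\Phi_i(0)]$ we may therefore replace $\xi_i^0$ by its conditional mean given $a_i^0$. Under the conditioned prior, this mean is bounded by $\log n$. By (3), its $L^1$ norm is at most $2E[|\xi|\mathbf 1_{|\theta|>\log n}]$, which is smaller than every power of $1/n$. The preceding density bounds and the Cauchy–Schwarz inequality make these terms negligible. This proves the claim. The same expansion in $\eta_j^0$ applies to $\mathbb E[y^1f]$.

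**Step 3: linear equations for the overlaps.** Summing $\dot\Phi_i(1)$ over $i$ produces the coefficients
$$\frac1n\sum_i\xi_i^0(\xi_i^0)'\otimes\tilde\theta_i^1(\tilde\theta_i^\alpha)',\qquad\alpha\ge1 .$$
By (8) and (3), we may replace them, at cost $o(\mathcal M)$, by
$$\mathrm{diag}\big(E[\Sigma_\xi\otimes mm'],\,0\big)+\mathbf 1_{\alpha=1}\,\mathrm{diag}\big(E[\Sigma_\xi\otimes\Sigma_a],\,T_\xi(I,g_1)\big).$$
The two blocks refer to visible and hidden coordinates. The exceptional set in (8) is harmless because the integrands are bounded by a power of $n$. The expansion in $\eta_j^0$ has analogous coefficients.

Define the following matrices, whose blocks now refer to $x$ and $y$:
$$\mathsf R=\mathrm{diag}\big(E[\Sigma_\xi\otimes mm'],E[\Sigma_\eta\otimes\bar m\bar m']\big),\qquad\mathsf T=\mathrm{diag}\big(E[\Sigma_\xi\otimes\Sigma_a],E[\Sigma_\eta\otimes\Sigma_b]\big),$$
$$\mathsf T_g=\mathrm{diag}\big(T_\xi(I,g),T_\eta(I,g)\big),\qquad\mathsf J=\frac t{\sqrt\gamma}\begin{pmatrix}0&I\\I&0\end{pmatrix}.$$
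Put $d=\langle v\rangle_1-\langle v\rangle_0$ and
$$\mathsf N_j=\mathsf R\,\mathcal H+\mathsf R\mathsf J\,\mathbb E\big[\langle vv'\rangle_j-\langle v\rangle_j\langle v\rangle_j'-z\,d\,\langle v\rangle_j'\big].$$
Write $\simeq$ for equality up to $o(\mathcal M)$. Step 2, with $\beta=2$ and then with $\beta=1$, gives for all types $i,j$
$$(I-\mathsf T\mathsf J)\,\mathbb E[\langle v\rangle_i\langle v\rangle_j']\simeq\mathsf N_j,\qquad(I-\mathsf T\mathsf J)\,\mathbb E\langle vv'\rangle_j\simeq\mathsf T\mathcal H+\mathsf N_j .\tag{14}$$
For $\beta=2$ we used that $(v^1-\langle v\rangle_{j(1)})(v^2)'$ averages to zero. For the hidden coordinates and any bounded scalar function $\chi$, Step 2 gives
$$\mathbb E\big\langle\chi(g)(I-t\mathsf T_g\mathsf J)ww'\big\rangle_1\simeq\mathbb E\langle\chi(g)\mathsf T_g\rangle_1 .\tag{15}$$

The diagonal blocks of $(\mathsf T\mathsf J)^{2k}$ are $t^{2k}\gamma^{-k}E[\Pi_k(I)\otimes\Pi_k^{\rm vis}]$ and its transpose. They decay geometrically, by Proposition 2 and the Cauchy–Schwarz inequality. The same holds for $\mathsf T_g\mathsf J$. Hence $I-\mathsf T\mathsf J$ and $I-t\mathsf T_g\mathsf J$ have inverses bounded uniformly in $t$ and $g$.

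The right side of the first equation in (14) does not depend on $i$, so $\mathbb E[d\langle v\rangle_j']\simeq0$. Subtracting the two equations gives
$$\mathbb E[\langle vv'\rangle_j-\langle v\rangle_j\langle v\rangle_j']\simeq(I-\mathsf T\mathsf J)^{-1}\mathsf T\mathcal H .$$
Thus $\mathsf N_j$, and then $\mathbb E\langle vv'\rangle_j$, is within $o(\mathcal M)$ of a bounded matrix that does not depend on $j$. Letting $\chi$ run through the entries of the inverse matrix in (15) gives
$$\mathbb E\langle ww'\rangle_1\simeq\mathbb E\big\langle(I-t\mathsf T_g\mathsf J)^{-1}\mathsf T_g\big\rangle_1 .$$

Take $z=1/2$ and take traces. This yields $\mathcal M\le C+o(\mathcal M)$, so $\mathcal M$ is bounded. All the errors above are therefore $o(1)$, for every fixed $z$ with real part $1/2$.

The two visible terms in (13) now cancel. The trace of the off-diagonal block in the last display gives
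$$\frac t{\sqrt\gamma}\,\mathbb E\langle x_{\rm hid}\cdot y_{\rm hid}\rangle_1=\mathbb E\Big\langle\sum_{k\ge1}2kt^{4k-1}K_k(I,g)\Big\rangle_1+o(1).$$
By (8), the last sum in (13) has the same form with $K_k^*$ in place of $K_k$. Consequently,
$$\limsup_n|\mathcal H(1)-\mathcal H(0)|\le|z(1-z)|\,\varepsilon_0 .$$

**Step 4: the endpoint $t=0$.** Return to the unconditioned priors, and put $\phi=(\phi_k)_{k\le k_0}$. The likelihood ratio at $t=0$ is $\langle e^{Y\cdot\phi-|\phi|^2/2}\rangle_0$. Under the null, $Y$ is standard normal and independent of $X$. Since $|\phi|$ is bounded, this ratio differs from its empirical average over $N_1$ replicas by $O(N_1^{-1/2})$ in $L^2$, uniformly in $n$.

The null posterior of $(A,B)$ is $G$-invariant. Rotating a replica by $g$ multiplies $n^{-1}(A^\alpha)'A^0q_a^{-1}$ on the left by $g$, and the distance of this matrix from $G$ tends to zero. Hence $g_1,\dots,g_{N_1}$ converge in law to independent Haar elements.

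Let $K^*=\sum_kK_k^*$, and apply (8) with both types equal to the null. The off-diagonal entries of the Gram matrix of the $\phi^\alpha$ are asymptotically $K^*(g_\alpha,g_\beta)$. The diagonal entries converge to a constant $s^2$, and $s^2\ge K^*(I,I)$ by Jensen's inequality. The empirical average therefore converges in law to
$$\frac1{N_1}\sum_\alpha\exp\{\mathcal G^*(g_\alpha)+\zeta_\alpha-s^2/2\}.$$
Here $\mathcal G^*$ has covariance $K^*$, and the $\zeta_\alpha$ are independent $N(0,s^2-K^*(I,I))$ variables. As $N_1\to\infty$, this converges in $L^2$ to the variable $L_\infty^*$ defined by (6) with $K^*$ in place of $K$. Likelihood ratios have mean one, so their square roots are uniformly integrable. Thus $\mathcal H(0)\to E(L_\infty^*)^{1-z}$.

**Step 5: conclusion.** As $\varepsilon_0\to0$, we have $K^*\to K$ uniformly. The same approximation by finite averages shows that $L_\infty^*\to L_\infty$ in law. Hence $E_{H_0}L_n^{1-z}\to EL_\infty^{1-z}$ whenever $\mathrm{Re}\,z=1/2$.

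By Lévy's continuity theorem, the finite measures $e^{x/2}P_{H_0}(\log L_n\in dx)$ converge weakly. So the laws of $\log L_n$ converge vaguely to that of $\log L_\infty$. Since $0<L_\infty<\infty$ almost surely, they converge weakly. ∎

### 4.2 Proof of Theorem 1

For regular noncritical $\lambda$, part 1 follows from Theorem 2 and Le Cam's first lemma. For any other noncritical $\lambda$, choose a slightly larger regular value with the same decomposition (3). Adding noise and rescaling maps the two laws at that value to the two laws at $\lambda$, and this preserves contiguity.

Part 1 gives contiguity for equivalent cores. For inequivalent cores, multiply both signal strengths by a common factor slightly below one. Choose it so that both become regular and neither crosses a critical value. The cores remain inequivalent. By Proposition 3(i), the Hellinger affinity at the reduced strengths is exponentially small. Adding noise can only increase the affinity, so it is also exponentially small at the original strengths. The affinity is at least one minus the total variation distance. ∎

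### 4.3 Proof of Theorem 3

Let $\lambda<\lambda_r$. Apply Theorem 1 at a noncritical value in $[\lambda,\lambda_r)$ and add noise. The alternative is then contiguous with a mixture of null laws, so no test is consistent.

Let $\lambda>\lambda_r$. Choose a regular noncritical $\lambda^*\in(\lambda_r,\lambda)$, and normalize the model at $\lambda^*$. Using an independent Gaussian matrix, split $X$ into observations $X^{(1)},X^{(2)}$ with independent noises and strengths $\lambda^*$ and $\lambda-\lambda^*$. Draw a replica from the posterior given $X^{(1)}$, and form
$$T=\frac{(A^1)'X^{(2)}B^1}{n\sqrt p}.$$
Reject when $\|A^1\|^2+\|B^1\|^2\le Cn$ and the $r$-th singular value of $T$ exceeds a small constant.

Under the alternative, (8) gives $T=c\,g_1q_aq_bg_1'+o_P(1)$ with $c>0$. The matrix $q_aq_b$ has rank at least $r$ and $g_1$ is orthogonal, so the power tends to one. Under the null, on the norm event, $T$ is a matrix of rank less than $r$ plus Gaussian noise of conditional variance $O(1/n)$. The size therefore tends to zero, uniformly in $M$. ∎

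## Appendix: Proofs of Propositions 1 and 2 and Lemma 1

We use standard facts about Gaussian channels [6, 14]. The function $\psi_\Theta$ is convex with gradient $Q_\Theta/2$. The derivative of $Q_\Theta$ is the map $\mathcal T_\Theta:W\mapsto E[\mathsf CW\mathsf C]$, where $\mathsf C$ is the posterior covariance. Also, $\psi_\Theta^*$ is nonnegative and lower semicontinuous, and it is infinite unless $q\preceq E\theta\theta'$. So the maximizers in (9) form a nonempty compact set. By Danskin's theorem, they determine the directional derivatives of $F$.

The function $q\mapsto\frac12\langle S,q\rangle-\psi_\Theta^*(q)$ has maximum $\psi_\Theta(S)$, attained at $Q_\Theta(S)$. Perturbing $S$ in positive semidefinite directions shows that every maximizer is $\preceq Q_\Theta(S)$. The same holds for $U$. Optimizing one variable at a time in (9) gives
$$F=\max_{S\succeq0}\Big\{\psi_\Theta\big(S_1+DQ_U(S)D'\big)+\gamma\psi_U(S)-\tfrac\gamma2\langle S-S_2,Q_U(S)\rangle\Big\}.\tag{16}$$
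The maximum is attained at $S=S_2+D'q_1D/\gamma$, which lies in a bounded set.

**Proof of Proposition 1.** The greatest maximizer is obtained as in [6, Section 3]. Fix any $D$, and write $F_\lambda(S)=F(\sqrt\lambda D,S_1,S_2)$ with $S=(S_1,S_2)$. At finite $n$, the gradient in $S$ consists of second moments of posterior means. It is nondecreasing in $(\lambda,S)$ by data processing. Hence the increments of $F_\lambda$ in positive semidefinite directions are nondecreasing in $(\lambda,S)$.

Take positive definite points $S^k\to0$ at which the convex function $F_\lambda$ is differentiable. Comparing increments shows that the maximizer at $S^k$ dominates every maximizer at $(\tilde\lambda,0)$ with $\tilde\lambda\le\lambda$. A limit point is therefore the greatest maximizer at $(\lambda,0)$, and it is nondecreasing in $\lambda$. Optimizing one variable at a time can only increase a maximizer, so the greatest one satisfies the fixed point equations.

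Now take $D=I$, and let $\mathcal V_\Theta,\mathcal V_U$ be the ranges of $q_\Theta,q_U$. The channel for $u$ observes the projection $Pu$ onto $\mathcal V_\Theta$ in nondegenerate Gaussian noise. If $e\perp\mathcal V_U$, then $e\cdot u$ has posterior mean zero. Gaussian convolution is injective on finite signed measures, so $E[e\cdot u\mid Pu]=0$. If also $e\in\mathcal V_\Theta$, then $e\cdot u=0$ almost surely, and hence $e=0$.

By symmetry, the two ranges have equal dimension and $\mathbb R^\kappa=\mathcal V_\Theta\oplus\mathcal V_U^\perp$. Coordinates adapted to this sum give (3). By monotonicity, the ranges are constant while the rank is constant.

The convex function $\lambda\mapsto\max J_\lambda$ is differentiable outside a countable set. At a point of differentiability, all maximizers have the same value of $\langle q_1,q_2\rangle$. They are dominated by $(q_\Theta,q_U)$, and $q_a,q_b\succ0$, so they all equal $(q_\Theta,q_U)$.

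Finally, evaluate $J_\lambda$ at $(Q_\Theta(sI),Q_U(sI))$, and let $\lambda\to\infty$ and then $s\to\infty$. This gives $\langle q_\Theta,q_U\rangle\to\langle E\theta\theta',Euu'\rangle$. So $q_\Theta\to E\theta\theta'$, and the rank is eventually $\kappa$. ∎

**Proof of Lemma 1.** Let $J^t$ be the functional in (9) for $(D_t,0,0)$. Put $q=(q_\Theta,q_U)$ and $P=D_0$. By (3), $Q_\Theta(PSP)$ is supported on the visible block. Convexity gives $\psi_\Theta(S)\ge\psi_\Theta(PSP)$, and hence $\psi_\Theta^*(Pq_1P)\le\psi_\Theta^*(q_1)$. The same holds for $U$. So for every pair $\tilde q$,
$$J^0(\tilde q)\le J^1(P\tilde qP)\le J^1(q).$$

The function $t\mapsto J^t(\tilde q)$ is convex, and $J^t(q)$ is constant in $t$. Thus $q$ maximizes $J^t$ for every $t\in[0,1]$. For $t>0$, any maximizer of $J^t$ also maximizes $J^1$, so it equals $q$ by regularity. For $t=0$, any maximizer satisfies $P\tilde qP=q$. In both cases, all maximizers have $\langle q_1,D_tq_2D_t\rangle=\mathsf Q$, and $q$ is the only maximizing fixed point. Danskin's theorem gives the first two claims.

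For the third, append $f(\theta)$ to $\theta$ and pad $D_t$ with zeros. At a fixed point, the functional equals
$$\psi_\Theta(Dq_2D')+\gamma\psi_U(D'q_1D/\gamma)-\tfrac12\langle q_1,Dq_2D'\rangle .$$
Fixed points of the original and enlarged problems correspond and have equal values. The new diagonal entry of the greatest maximizer is therefore $E\hat f(h)^2$. Apply Danskin's theorem again. ∎

**Proof of Proposition 2.** The group $G$ permutes the maximizing fixed points of $J^0$. There is only one, so $G$ preserves $q_a$ and $q_b$.

We next prove the stability bound: at the greatest maximizer of any model, with $\sqrt\lambda$ absorbed into $\theta$, the spectral radius $\rho$ of $\mathcal T_\Theta\mathcal T_U$ on symmetric matrices is at most $\gamma$. This map preserves the positive semidefinite cone, so $\rho$ has an eigenvector $W\succeq0$. Along $S=q_\Theta/\gamma+sW$, the objective in (16) has derivative
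$$\tfrac12\big\langle Q_\Theta(Q_U(S))-\gamma S,\ \mathcal T_U(S)W\big\rangle=\tfrac s2(\rho-\gamma)\langle W,\mathcal T_UW\rangle+o(s).$$
The operator $\mathcal T_U$ is self-adjoint and positive semidefinite. If $\rho>\gamma$, then $\mathcal T_UW\ne0$, so the derivative is positive for small $s>0$. This contradicts maximality.

By (3), the posterior covariances are $\mathrm{diag}(\Sigma_a,\Sigma_\xi)$ and $\mathrm{diag}(\Sigma_b,\Sigma_\eta)$. Therefore
$$\mathrm{Tr}\big[(\mathcal T_\Theta\mathcal T_U)^k(I)\big]=E\|\Pi_k^{\rm vis}\|^2+E\|\Pi_k(I)\|^2 ,$$
and both growth rates are at most $\gamma$.

For strictness, choose $\lambda>1$ with the same decomposition (3), and let $\Pi_k^\lambda$ be the hidden product for the model $(\sqrt\lambda\,\theta,u)$. By monotonicity, the channels (4) are degraded versions of the channels at $\lambda$. Hence $\Pi_k(I)$ is a conditional expectation of $\lambda^{-k}\Pi_k^\lambda$. By Jensen's inequality, the growth rate of $E\|\Pi_k(I)\|^2$ is at most $\gamma/\lambda^2<\gamma$. ∎

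## References

[1] D. Banerjee and Z. Ma. Asymptotic normality and analysis of variance of log-likelihood ratios in spiked random matrix models. arXiv:1804.00567.

[2] J. Banks, C. Moore, N. Verzelen, R. Vershynin and J. Xu. Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization. arXiv:1607.05222.

[3] A. Barron. *Logically Smooth Density Estimation*. PhD thesis, Stanford University, 1985.

[4] F. Benaych-Georges and R. R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. *J. Multivariate Anal.*, 2012.

[5] T. Cai, Z. Ma and Y. Wu. Optimal estimation and rank detection for sparse spiked covariance matrices. arXiv:1305.3235.

[6] H.-B. Chen, J.-C. Mourrat and J. Xia. Statistical inference of finite-rank tensors. arXiv:2104.05360.

[7] H. Choo and J. O. Lee. Free energy and fluctuations of generalized bipartite Sherrington–Kirkpatrick models and generalized Hopfield models. arXiv:2610.29055.

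[8] A. El Alaoui and M. I. Jordan. Detection limits in the high-dimensional spiked rectangular model. arXiv:1802.07309.

[9] A. El Alaoui, F. Krzakala and M. I. Jordan. Fundamental limits of detection in the spiked Wigner model. arXiv:1806.09588.

[10] J. H. Jung, H. W. Chung and J. O. Lee. Detection problems in the spiked matrix models. arXiv:2301.05331.

[11] L. Miolane. Fundamental limits of low-rank matrix estimation: the non-symmetric case. arXiv:1702.00473.

[12] E. Mossel, A. Sly and Y. Sohn. Weak recovery, hypothesis testing, and mutual information in stochastic block models and planted factor graphs. Preprint, 2024.

[13] A. Onatski, M. J. Moreira and M. Hallin. Signal detection in high dimension: the multispiked case. arXiv:1210.5663.

[14] M. Payaró and D. P. Palomar. Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. *IEEE Trans. Inform. Theory*, 2009.

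[15] A. Perry, A. S. Wein, A. S. Bandeira and A. Moitra. Optimality and sub-optimality of PCA for spiked random matrices and synchronization. arXiv:1609.05573.

[16] G. Reeves. Information-theoretic limits for the matrix tensor product. arXiv:2005.11273.

[17] A. Skeja, D. Gutiérrez Espinoza, F. Skerman and A. S. Wein. Sharp low-degree thresholds for planted-vs-planted testing. arXiv:2606.05266.

[18] K. Venkat and T. Weissman. Pointwise relations between information and estimation in Gaussian noise. *IEEE Trans. Inform. Theory*, 2012.
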